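# Strong γ-sets are the null-additive γ-sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming $\mathfrak p=\operatorname{non}(\mathcal{NA})=\mathfrak c$, Szewczak and Weiss constructed a γ-set whose continuous images are all null-additive and which contains a homeomorphic copy of a set that is not null-additive. We replace $\mathfrak c$ by $\mathfrak d$, strengthen γ to strongly γ, and show that none of the three cardinals can be omitted from the hypothesis. The main tool is a ZFC theorem: a subset of $2^\omega$ is strongly γ if and only if it is a null-additive γ-set. Its proof also solves, for Tychonoff spaces, Tsaban's problem on the game characterization of strong γ-sets. For sharpness, we prove that $\operatorname{add}(\mathcal N)=\mathfrak c$ does not imply the existence of a null-additive set of size $\mathfrak c$.

## 1. Introduction

### Definitions

We identify $\mathcal P(\omega)$ with the Cantor group $2^\omega$ and write $\mathrm{Fin}$ for the family of finite subsets of $\omega$. "Almost all" means all but finitely many. A set $X\subseteq2^\omega$ is *null-additive* if $X+N$ is null for every null set $N$. The least size of a set that is not null-additive is $\operatorname{non}(\mathcal{NA})$. The pseudointersection and dominating numbers satisfy $\aleph_1\le\mathfrak p\le\mathfrak d\le\mathfrak c$.

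For infinite $x\subseteq\omega$, let $e_x\in\omega^\omega$ be its increasing enumeration. A family of infinite sets is *bounded*, *unbounded* or *dominating* if the family of its enumerations is so with respect to $\le^*$. A *tower* is a family $\{x_\alpha:\alpha<\lambda\}$ of distinct infinite sets with $x_\beta\subseteq^*x_\alpha$ for $\alpha<\beta$. We do not require maximality.

All spaces are Tychonoff. An *$n$-cover* of $X$ is a family of open sets such that every subset of $X$ of size at most $n$ lies in one of them. An *ω-cover* is a family that is an $n$-cover for every $n$. As in [7, 8], a sequence $(U_n)_{n\ge1}$ is a *γ-cover* if each point lies in $U_n$ for almost all $n$.

- $X$ is a *γ-space* if for every sequence of ω-covers $\mathcal U_n$ there are $U_n\in\mathcal U_n$ forming a γ-cover [8].
- $X$ is *strongly γ* if the same holds whenever each $\mathcal U_n$ is an $n$-cover. By [14, Theorem 2.1], this is equivalent to the original definition of Galvin and Miller [7].

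In the game $\mathsf G_1(\{\mathcal O_n\},\Gamma)$, in round $n\ge1$, player ONE plays an $n$-cover $\mathcal U_n$ and player TWO picks $U_n\in\mathcal U_n$. TWO wins if $(U_n)$ is a γ-cover.

### Previous results

Galvin and Miller [7] proved that strong γ-sets are null-additive, and constructed one of size $\mathfrak c$ under Martin's Axiom. Ciesielski, Millán and Pawlikowski [5] obtained uncountable strong γ-sets from the axiom $\mathrm{CPA}^{\rm game}_{\rm cube}$. Bartoszyński and Recław [3] showed that a γ-set need not be null-additive. Bartoszyński [1] obtained an uncountable null-additive set from $\mathfrak d=\aleph_1$. Recently, Cieślak [6] proved that all null-additive sets are countable in the Miller model.

A family $X$ of at least $\mathfrak p$ infinite sets is a *$\mathfrak p$-generalized tower* if for every increasing $a\in\omega^\omega$ there is an infinite $b\subseteq\omega$ such that all but fewer than $\mathfrak p$ members of $X$ have finite intersection with $\bigcup_{n\in b}[a(n),a(n+1))$. The theorem we improve is the following.

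**Theorem (Szewczak–Weiss [13]).** *Assume $\mathfrak p=\operatorname{non}(\mathcal{NA})=\mathfrak c$. There is a set $X$ such that:*

1. *$X$ is a $\mathfrak p$-generalized tower;*
2. *$X\cup\mathrm{Fin}$ is a γ-set;*
3. *all continuous images of $X\cup\mathrm{Fin}$ in $2^\omega$ are null-additive;*
4. *$X$ is homeomorphic to a subset of $2^\omega$ that is not null-additive.*

### New results

For an entourage $D$ of a uniform space $X$ and $F\subseteq X$, let $D[F]$ be the $D$-neighbourhood of $F$. Say that $X$ has *strict measure zero* if for all entourages $D_1,D_2,\dots$ there are $F_n\subseteq X$ with $|F_n|\le n$ such that $(D_n[F_n])$ is a γ-cover. For metric spaces this notion is due to Zindulka [16].

**Theorem A.** *For a Tychonoff space $X$ with any compatible uniformity, the following are equivalent.*

- (a) *$X$ is strongly γ.*
- (b) *$X$ is a γ-space of strict measure zero.*
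- (c) *ONE has no winning strategy in $\mathsf G_1(\{\mathcal O_n\},\Gamma)$ on $X$.*

*In particular, a subset of $2^\omega$ is strongly γ if and only if it is a null-additive γ-set.*

The implications (c)⇒(a)⇒(b) are easy, and the new content is (b)⇒(c). Tsaban asked whether (a) and (c) are equivalent [14], [15, Problem 13.7].

**Theorem B.** *The following are equivalent.*

- (i) *$\mathfrak p=\mathfrak d\le\operatorname{non}(\mathcal{NA})$.*
- (ii) *Every nonempty $Z\subseteq2^\omega$ with $|Z|\le\mathfrak d$ is a continuous image of a tower $X$ such that $X\cup\mathrm{Fin}$ is strongly γ.*

*Under (i), the tower can be chosen dominating and of length $\mathfrak d$.*

Thus $\mathfrak d=\aleph_1$ alone yields an uncountable strong γ-set. This strengthens the existence results of [1] and [5] quoted above. The improvement of the Szewczak–Weiss theorem is as follows.

**Corollary C.** *Assume $\mathfrak p=\operatorname{non}(\mathcal{NA})=\mathfrak d$. There is a dominating tower $X$ of size $\mathfrak d$ that satisfies (1)–(4) and for which $X\cup\mathrm{Fin}$ is strongly γ.*

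The hypothesis of [13] is the special case $\mathfrak d=\mathfrak c$. Ours is strictly weaker. Since null-additive sets are null, it holds whenever $\mathfrak d=\operatorname{non}(\mathcal N)=\aleph_1$. Examples are the Sacks model and the random real models, in which $\mathfrak c$ can be arbitrarily large.

**Theorem D.** *After a finite support iteration of amoeba forcing of length $\omega_2$ over a model of CH, we have $\operatorname{add}(\mathcal N)=\mathfrak c=\aleph_2$, and a subset of $2^\omega$ is null-additive if and only if it has size at most $\aleph_1$. In this model every γ-subset of $2^\omega$ also has size at most $\aleph_1$.*

Together with two known models, this shows that no equality between just two of the three cardinals in Corollary C suffices (Section 6).

## 2. Preliminaries

We use the following published results.

- **(F1)** All finite powers of a γ-space are Lindelöf [8]. Hence every $n$-cover of a γ-space contains a countable $n$-cover.
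- **(F2)** The least size of a subset of $2^\omega$ that is not a γ-set is $\mathfrak p$ [7].
- **(F3)** If $X$ is an unbounded tower of length $\mathfrak p$, then $X\cup\mathrm{Fin}$ is a γ-set [10, Theorem 3.6].
- **(F4)** A set $X\subseteq2^\omega$ is null-additive if and only if, for every partition of $\omega$ into consecutive finite intervals $I_1,I_2,\dots$, there are $H_k\subseteq2^{I_k}$ with $|H_k|\le k$ such that each $x\in X$ has $x{\restriction}I_k\in H_k$ for almost all $k$ ([12]; [2, Theorem 2.7.18]).

For $C\subseteq2^\omega$, put
$$N_C(\ell)=|\{x{\restriction}\ell:x\in C\}|.$$
Throughout, $f$ denotes a strictly increasing element of $\omega^\omega$. Call $C$ *$f$-thin* if $N_C(f(n))\le n$ for almost all $n$. The next lemma is a known reformulation of (F4); compare [12, 16].

**Lemma 1.** *For $X\subseteq2^\omega$, the following are equivalent.*

1. *$X$ is null-additive.*
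2. *For every $f$, the set $X$ is a countable union of $f$-thin sets.*
3. *$X$ has strict measure zero in the standard uniformity. That is, for every $f$ there are $F_n\subseteq X$ with $|F_n|\le n$ such that each $x\in X$ agrees below $f(n)$ with a member of $F_n$, for almost all $n$.*

*Proof.* (1)⇒(2). Let $a_0=0$, and for $k\ge1$ let $a_k=f((k+1)!)$ and $I_k=[a_{k-1},a_k)$. Take $H_k$ from (F4). Then $X$ is covered by the countably many sets
$$C=\{x: x{\restriction}a_m=s\text{ and }x{\restriction}I_k\in H_k\text{ for all }k>m\},\qquad m\in\omega,\ s\in2^{a_m}.$$
If $k!\le n<(k+1)!$, then $N_C(f(n))\le N_C(a_k)\le k!\le n$.

(2)⇒(3). Let $g(k)=f((k+1)^2)$ and write $X=\bigcup_{j\ge1}C_j$ with each $C_j$ $g$-thin. Suppose $k^2\le n<(k+1)^2$. For every $j\le k$ with $N_{C_j}(g(k))\le k$, put into $F_n$ at most $k$ points of $C_j$ representing all its restrictions to $g(k)$. Then $|F_n|\le k^2\le n$. Since $f(n)\le g(k)$, and each fixed $j$ is used for almost all $k$, these sets are as required.

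(3)⇒(1). Given $I_k=[a_{k-1},a_k)$, apply (3) to $f(k)=a_k$ and put $H_k=\{x{\restriction}I_k:x\in F_k\}$. Now use (F4). ∎

By condition (3), uniformly continuous images of null-additive sets in $2^\omega$ are null-additive.

**Lemma 2.** *Continuous images and $F_\sigma$ subsets of strongly γ spaces are strongly γ.*

*Proof.* For images, pull back the covers. Let $Y$ be strongly γ and let $B=\bigcup_nL_n$, where $L_1\subseteq L_2\subseteq\cdots$ are closed in $Y$. Let $\mathcal U_n$ be an $n$-cover of $B$ by open subsets of $Y$. Then $\{U\cup(Y\setminus L_n):U\in\mathcal U_n\}$ is an $n$-cover of $Y$. Choose $U_n\in\mathcal U_n$ so that the sets $U_n\cup(Y\setminus L_n)$ form a γ-cover of $Y$. Each point of $B$ lies in almost all $L_n$, hence in almost all $U_n$. ∎

## 3. Proof of Theorem A

Fix a compatible uniformity on $X$. Say that an $n$-cover $\mathcal U$ of $X$ is *$n$-firm on* $K\subseteq X$ if there are a finite $\mathcal F\subseteq\mathcal U$ and an entourage $D$ such that, for every $E\subseteq K$ with $|E|\le n$, the set $D[E]$ lies in a member of $\mathcal F$. This property passes to subsets of $K$.

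The key point is that the γ-property gives a single decomposition of $X$ that works for countably many covers, even when the numbers $n$ are unbounded.

**Lemma 3.** *Let $X$ be a γ-space, and let $\mathcal U_i$ be an $n_i$-cover of $X$ for each $i\ge1$. There are sets $K_1\subseteq K_2\subseteq\cdots$ with union $X$ such that $\mathcal U_i$ is $n_i$-firm on $K_m$ for all $i$ and $m$.*

*Proof.* Let $\mathcal V_j$ be the family of open sets $V$ such that $\mathcal U_i$ is $n_i$-firm on $V$ for all $i\le j$. We show that $\mathcal V_j$ is an ω-cover.

Let $F\subseteq X$ be finite. For $i\le j$ and $E\subseteq F$ with $|E|\le n_i$, choose $U_{i,E}\in\mathcal U_i$ containing $E$. There are only finitely many pairs $(i,E)$, so some open entourage $D$ satisfies $D[D[E]]\subseteq U_{i,E}$ for all of them. Put $V=D[F]$.

If $E'\subseteq V$ and $|E'|\le n_i$, then $E'\subseteq D[E]$ for some $E\subseteq F$ with $|E|\le n_i$. Therefore $D[E']\subseteq U_{i,E}$. This shows that $F\subseteq V\in\mathcal V_j$.

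Choose $V_j\in\mathcal V_j$ forming a γ-cover, and let $K_m=\bigcap_{j\ge m}V_j$. These sets increase to $X$. Since $K_m\subseteq V_{\max(i,m)}$, the cover $\mathcal U_i$ is $n_i$-firm on $K_m$. ∎

*Proof of Theorem A.* (c)⇒(a). A sequence of $n$-covers with no γ-selection is a winning strategy for ONE.

(a)⇒(b). Every ω-cover is an $n$-cover, so $X$ is a γ-space. Given entourages $D_n$, which we may assume open, apply (a) to the $n$-covers $\{D_n[F]:F\subseteq X,\ |F|\le n\}$.

(b)⇒(c). Fix a strategy for ONE. We use Lemma 3 to reduce it to a finitely branching tree of positions. A similar finite reduction is used for Galvin-type metric games in [16].

Using (F1), define recursively, for $\sigma\in\omega^{<\omega}$, a countable $(|\sigma|+1)$-cover
$$\mathcal U_\sigma=\{U_{\sigma^\frown k}:k\in\omega\}$$
contained in ONE's answer to the moves $U_{\sigma\restriction1},\dots,U_\sigma$ of TWO. For the empty sequence, use ONE's first move. By Lemma 3 there are sets $K_n$ increasing to $X$ such that each $\mathcal U_\sigma$ is $(|\sigma|+1)$-firm on each $K_n$.

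In particular, for $\sigma$ of length $n-1$ there are $r_\sigma\ge1$ and an entourage $D_\sigma$ such that
$$E\subseteq K_n,\ |E|\le n\quad\Longrightarrow\quad D_\sigma[E]\subseteq U_{\sigma^\frown k}\ \text{ for some }k<r_\sigma.\tag{$*$}$$
Define finite sets of sequences by
$$T_0=\{\emptyset\},\qquad T_n=\{\sigma^\frown k:\sigma\in T_{n-1},\ k<r_\sigma\}.$$
As $T_{n-1}$ is finite, there is a symmetric entourage $W_n$ with $W_n\circ W_n\subseteq D_\sigma$ for all $\sigma\in T_{n-1}$.

By strict measure zero, choose $F_n\subseteq X$ with $|F_n|\le n$ such that $(W_n[F_n])$ is a γ-cover. Form $E_n$ by picking one point from each nonempty set $K_n\cap W_n[\{y\}]$ with $y\in F_n$. Then $E_n\subseteq K_n$, $|E_n|\le n$, and
$$K_n\cap W_n[F_n]\subseteq(W_n\circ W_n)[E_n].$$

Start with $\sigma_0=\emptyset$. Given $\sigma_{n-1}\in T_{n-1}$, use $(*)$ to choose an extension $\sigma_n\in T_n$ with $D_{\sigma_{n-1}}[E_n]\subseteq U_{\sigma_n}$. Then
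$$K_n\cap W_n[F_n]\subseteq U_{\sigma_n}.$$
Every point of $X$ belongs to the left-hand side for almost all $n$. So the moves $U_{\sigma_1},U_{\sigma_2},\dots$ defeat the strategy.

The statement about subsets of $2^\omega$ now follows from Lemma 1. ∎

## 4. Proofs of Theorem B and Corollary C

### Theorem B, (i)⇒(ii)

We use a dominating family to obtain thin sets, an idea from [1], together with a parity coding as in [13].

Let $\kappa=\mathfrak p=\mathfrak d$. Fix a dominating family $\{d_\alpha:\alpha<\kappa\}$ and write $Z=\{z_\alpha:\alpha<\kappa\}$, allowing repetitions. Define a continuous map $\varphi:[\omega]^\omega\to2^\omega$ by
$$\varphi(x)(n)=e_x(3n)\bmod2.$$
We construct sets $x_\alpha$, for $\alpha<\kappa$, such that:

- $x_\alpha$ contains infinitely many even and infinitely many odd numbers;
- for $\beta<\alpha$, we have $x_\alpha\subseteq^*x_\beta$ and $x_\beta\setminus x_\alpha$ is infinite;
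- $e_{x_\alpha}\ge d_\alpha$ and $\varphi(x_\alpha)=z_\alpha$.

At stage $\alpha<\mathfrak p$, the even parts of the earlier sets have an infinite pseudointersection, and so do the odd parts. Let $y$ be the union of these two pseudointersections, with $y=\omega$ at stage $0$.

Choose $e_{x_\alpha}(0)<e_{x_\alpha}(1)<\cdots$ from $y$, skipping at least one element of $y$ at each step, with $e_{x_\alpha}(k)\ge d_\alpha(k)$. Give the terms with indices $3n$, $3n+1$, $3n+2$ the parities $z_\alpha(n)$, $0$, $1$, respectively. All three requirements then hold.

Thus $X=\{x_\alpha:\alpha<\kappa\}$ is a dominating tower and $\varphi[X]=Z$. By (F3), $X\cup\mathrm{Fin}$ is a γ-set. By Theorem A, it remains to prove that it is null-additive.

Fix $f$, and choose $\alpha$ with $e_{x_\alpha}(k)\ge f(4^{k+1})$ for almost all $k$. For $s\in\mathrm{Fin}$, let $C_s=\mathcal P(x_\alpha\cup s)$. If $k$ is large and $4^k\le n<4^{k+1}$, then $x_\alpha$ has at most $k$ elements below $f(n)$, so
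$$N_{C_s}(f(n))\le2^{k+|s|}\le4^k\le n.$$
Hence the countably many sets $C_s$ are $f$-thin. They cover $\mathrm{Fin}\cup\{x_\beta:\beta\ge\alpha\}$.

The remaining set $\{x_\beta:\beta<\alpha\}$ has size less than $\operatorname{non}(\mathcal{NA})$. By Lemma 1, it too is a countable union of $f$-thin sets. Since $f$ was arbitrary, Lemma 1 shows that $X\cup\mathrm{Fin}$ is null-additive. ∎

### Theorem B, (ii)⇒(i)

Let $A\subseteq2^\omega$ have size less than $\mathfrak d$. We show that $A$ is strongly γ.

Fix a dominating set $R\subseteq[\omega]^\omega$ of size $\mathfrak d$. The topological sum $Z=A\sqcup R$ embeds in $2^\omega$. By (ii), there are a tower $X=\{x_\alpha:\alpha<\lambda\}$, with $X\cup\mathrm{Fin}$ strongly γ, and a continuous surjection $\psi:X\to Z$. The sets
$$B_\alpha=\{x\in X\cup\mathrm{Fin}:x_\alpha\subseteq^*x\}$$
are $F_\sigma$ in $X\cup\mathrm{Fin}$, increase with $\alpha$, and have union $X$. By Lemma 2, the sets $A_\alpha=A\cap\psi[B_\alpha]$ and $R_\alpha=R\cap\psi[B_\alpha]$ are strongly γ.

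Each $R_\alpha$ is bounded. To see this, select a γ-cover from the ω-covers
$$\bigl\{\{x\in R_\alpha:e_x(n)\le k\}:k\in\omega\bigr\},\qquad n\ge1.$$
So the dominating set $R$ is a union of $\operatorname{cf}(\lambda)$ bounded sets, which gives $\operatorname{cf}(\lambda)\ge\mathfrak d>|A|$. Therefore $A=A_\alpha$ for some $\alpha$, and $A$ is strongly γ.

It follows that every set of size less than $\mathfrak d$ is a null-additive γ-set. Thus $\mathfrak d\le\operatorname{non}(\mathcal{NA})$, and $\mathfrak d\le\mathfrak p$ by (F2). ∎

### Corollary C

Choose $Z\subseteq2^\omega$ of size $\mathfrak d=\operatorname{non}(\mathcal{NA})$ that is not null-additive. Let $X$ and $\varphi$ be as constructed above. Then $X\cup\mathrm{Fin}$ is strongly γ, which gives (2). Its continuous images in $2^\omega$ are strongly γ, hence null-additive, which gives (3).

For (1), let $a$ be increasing and choose $\alpha$ with $e_{x_\alpha}(k)\ge a(2k)$ for almost all $k$. For such $k$, the set $x_\alpha$ misses at least $k$ of the first $2k$ intervals $[a(n),a(n+1))$. So the set $b$ of indices of the missed intervals is infinite. Every $x_\beta$ with $\beta\ge\alpha$ has finite intersection with $\bigcup_{n\in b}[a(n),a(n+1))$.

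For (4), define $h:X\to2^\omega$ by $h(x)(2n)=x(n)$ and $h(x)(2n+1)=\varphi(x)(n)$. This is a homeomorphic embedding. Projection to the odd coordinates maps $h[X]$ uniformly continuously onto $Z$. Hence $h[X]$ is not null-additive. ∎

## 5. Proof of Theorem D

Amoeba forcing is a Suslin ccc forcing that makes the union of all Borel null sets coded in the ground model null. Let $\mathbb P_\delta$ be its finite support iteration of length $\delta$. Let $\mathrm{ZFC}^*$ be a sufficiently large finite fragment of ZFC.

We use four standard facts. The first two are the basic restriction and absoluteness properties of Suslin ccc iterations, due to Judah and Shelah ([9]; see [2, §3.6]).

- **(S1)** Every real in a $\mathbb P_\delta$-extension of $V$ lies in an intermediate model that is a $\mathbb P_\eta$-extension of $V$ for some countable $\eta$. This model is generated by the generic reals at a countable set of coordinates.
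- **(S2)** For countable $\eta$, conditions in $\mathbb P_\eta$ and names for reals may be taken hereditarily countable. If $M$ is a countable transitive model of $\mathrm{ZFC}^*$ and $\eta\in M$, then $\mathbb P_\eta^M$ is a suborder of $\mathbb P_\eta$. Moreover, every $\mathbb P_\eta$-generic filter over $V$ restricts to a $\mathbb P_\eta^M$-generic filter over $M$.
- **(S3)** If, for every real $r$, the union of the Borel null sets coded in $L[r]$ is null, then all $\mathbf\Sigma^1_2$ sets have the Baire property (Solovay, Bartoszyński, Raisonnier–Stern; see [2, §9.3]).
- **(S4)** For every comeager $H\subseteq\mathcal P(\omega)$ there are $y\subseteq\omega$ and an interval partition $(J_k)_{k\in\omega}$ such that $b\in H$ whenever $b\cap J_k=y\cap J_k$ for infinitely many $k$ [2, Theorem 2.2.4].

Closed subsets of $2^\omega$ are coded by trees and reinterpreted in extensions. The function $N_C$ of a closed set $C$ is absolute. The use of splitting levels in the next proof is inspired by Shelah's analysis of Suslin ccc forcing [11].

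**Lemma 4.** *Suppose that all $\mathbf\Sigma^1_2$ sets have the Baire property in $V$. Let $x\in2^\omega\setminus V$ belong to a $\mathbb P_\delta$-extension of $V$. Then there is $f\in V$ such that every closed set $C$ coded in $V$ and containing $x$ satisfies $N_C(f(n))>n$ for almost all $n$.*

*Proof.* By (S1), we may assume that $\delta$ is countable. Choose a hereditarily countable name $\dot x$ for $x$, and a condition $p_0$ in the generic filter forcing $\dot x\notin V$.

Work in $V$. Call a closed set $C$ *positive* if some $p\le p_0$ forces $\dot x\in C$. Every closed set coded in $V$ that contains $x$ is positive. So it suffices to find an $f$ that works for all positive sets.

*Step 1: positivity is a $\mathbf\Sigma^1_2$ property of the code.* Let $T$ be a tree. We claim that $[T]$ is positive if and only if there is a countable transitive model $M$ of $\mathrm{ZFC}^*$, containing $\delta,p_0,\dot x,T$, that satisfies
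$$\text{“}p_0\in\mathbb P_\delta,\ \dot x\text{ is a }\mathbb P_\delta\text{-name, and some }p\le p_0\text{ forces }\dot x\in[T]\text{”.}$$
The forward direction follows by reflection and transitive collapse, since the parameters are hereditarily countable. Conversely, let $p$ be a witness in $M$. By (S2), every $V$-generic filter containing $p$ restricts to an $M$-generic filter, and the two filters give the same value to $\dot x$. So $p$ forces $\dot x\in[T]$ over $V$. The existence of such an $M$ is a $\Sigma^1_2$ statement about $T$ and a real coding $\delta,p_0,\dot x$.

*Step 2: splitting levels.* Let $\operatorname{sp}(C)$ be the set of all $\ell$ such that two points of $C$ first differ at coordinate $\ell$. A positive set is infinite, because $p_0$ forces $\dot x\notin V$. Hence $\operatorname{sp}(C)$ is infinite for positive $C$. Put
$$\mathcal A=\{b\subseteq\omega:\operatorname{sp}(C)\subseteq^*b\text{ for some positive }C\}.$$
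This family is $\mathbf\Sigma^1_2$ and is closed under supersets and finite changes.

It contains no uncountable almost disjoint family. Indeed, suppose $b_\xi\in\mathcal A$ for $\xi<\omega_1$, with witnessing sets $C_\xi$ and conditions $p_\xi$. By the ccc, there are $\xi\ne\zeta$ with $p_\xi$ and $p_\zeta$ compatible. Then $C_\xi\cap C_\zeta$ is positive, and the infinite set $\operatorname{sp}(C_\xi\cap C_\zeta)$ is almost contained in $b_\xi\cap b_\zeta$.

*Step 3: $\mathcal A$ is meager.* By the Baire property and the topological zero-one law, $\mathcal A$ is meager or comeager. Suppose it is comeager, and apply (S4) to it. For every infinite $u\subseteq\omega$, the set $y\cap\bigcup_{k\in u}J_k$ belongs to $\mathcal A$, and hence so does $\bigcup_{k\in u}J_k$. Letting $u$ range over an uncountable almost disjoint family contradicts Step 2.

*Step 4: the function $f$.* Apply (S4) to the complement of $\mathcal A$, obtaining $y$ and $(J_k)$. Every $b\in\mathcal A$ meets almost all $J_k$. Otherwise $b\cup y$ would be a member of $\mathcal A$ that agrees with $y$ on infinitely many $J_k$.

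Put $f(n)=\min J_{2n}$. If $C$ is positive, then $\operatorname{sp}(C)\in\mathcal A$. The nondecreasing function $N_C$ satisfies $N_C(\ell+1)>N_C(\ell)$ for $\ell\in\operatorname{sp}(C)$. So, for a constant $c$ depending on $C$,
$$N_C(f(n))\ge|\operatorname{sp}(C)\cap f(n)|\ge2n-c.$$
This exceeds $n$ for almost all $n$. ∎

*Proof of Theorem D.* Let $V_\alpha$ be the model at stage $\alpha\le\omega_2$. By the usual ccc arguments, $V_\alpha$ satisfies CH for $\alpha<\omega_2$, no new reals appear at stages of uncountable cofinality, and $\operatorname{add}(\mathcal N)=\mathfrak c=\aleph_2$ in $V_{\omega_2}$. In particular, all sets of size at most $\aleph_1$ are null-additive there.

In $V_{\omega_2}$, let $X\subseteq2^\omega$ be null-additive or a γ-set. We claim that for every $f$ there is a countable cover $\mathcal C_f$ of $X$ by closed sets such that each $C\in\mathcal C_f$ satisfies
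$$N_C(f(n))\le n\quad\text{for infinitely many }n.\tag{$**$}$$

If $X$ is null-additive, take the closures of the thin sets from Lemma 1. Suppose $X$ is a γ-set. For each $j$, the clopen sets $U$ with $N_U(f(n))\le n$ for some $n\ge j$ form an ω-cover of $X$. Select a γ-cover $(U_j)$ from these covers, and take the sets $\bigcap_{j\ge m}U_j$ for $m\ge1$. This proves the claim.

Each $\mathcal C_f$ is coded by a real. Since each $V_\beta$ with $\beta<\omega_2$ has only $\aleph_1$ reals, closing off in $\omega_1$ steps gives an $\alpha<\omega_2$ of cofinality $\omega_1$ such that $\mathcal C_f$ is coded in $V_\alpha$ for every $f\in V_\alpha$.

Every real of $V_\alpha$ appears at an earlier stage and is followed by an amoeba step. By (S3), all $\mathbf\Sigma^1_2$ sets have the Baire property in $V_\alpha$. Also, $V_{\omega_2}$ is a $\mathbb P_{\omega_2}$-extension of $V_\alpha$.

Suppose $x\in X\setminus V_\alpha$. Apply Lemma 4 over $V_\alpha$ to get $f\in V_\alpha$. Some $C\in\mathcal C_f$ contains $x$. This $C$ is coded in $V_\alpha$ and satisfies $(**)$, contradicting the choice of $f$. Hence $X\subseteq V_\alpha$, and $|X|\le\aleph_1$. ∎

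## 6. Sharpness of Corollary C

Conclusions (3) and (4) imply the weaker statement:

> (†) Some null-additive subset of $2^\omega$ is homeomorphic to a subset of $2^\omega$ that is not null-additive.

Even (†) does not follow from an equality between two of the cardinals $\mathfrak p$, $\operatorname{non}(\mathcal{NA})$ and $\mathfrak d$.

| Equality | Model | Null-additive sets |
|---|---|---|
| $\mathfrak p=\operatorname{non}(\mathcal{NA})$ | Cohen model [4] or Miller model [6] | the countable sets |
| $\mathfrak p=\mathfrak d$ | Judah–Shelah model of MA(σ-centered) and the dual Borel conjecture [2, Theorem 8.5.23] | the countable sets |
| $\operatorname{non}(\mathcal{NA})=\mathfrak d$ | the model of Theorem D | the sets of size at most $\aleph_1$ |

In each model, null-additivity depends only on cardinality, so (†) fails.

Finally, in the Miller model every entry of Cichoń's diagram that does not lie at or above $\mathfrak d$ equals $\aleph_1=\mathfrak p=\operatorname{non}(\mathcal{NA})$. None of these entries can therefore replace $\mathfrak d$ in Corollary C.
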